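# Token sliding along split decompositions: distance-hereditary graphs, cacti, and a tight cubic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francis and Prabhakaran showed that token sliding reachability is decidable in polynomial time on block graphs. We decide it in time $f(w)n^2$ on all graphs of split-width at most $w$, and so in quadratic time on distance-hereditary graphs. The time remains polynomial when arbitrarily long cycles are allowed in the split decomposition, which settles the open case of cactus graphs. We also answer their question on the length of reconfiguration sequences. In distance-hereditary graphs $O(n^3)$ slides always suffice, and block graphs can require $\Omega(n^3)$.

## 1. Introduction

In **Token Sliding** we are given an $n$-vertex graph $G$ and independent sets $I,J$, viewed as sets of tokens. We ask whether $I$ can be turned into $J$ by sliding one token at a time along an edge, keeping the set independent.

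### Previous results

The problem is PSPACE-complete [10], even at bounded bandwidth [15], and it is NP-hard at treewidth four [1]. The positive results closest to ours are these.

- On trees it is solvable in linear time, and the worst-case number of slides needed is $\Theta(n^2)$ [6].
- It is polynomial on cographs [13] and bipartite distance-hereditary graphs [7], and fixed-parameter tractable in modular-width [3].
- Francis and Prabhakaran [8] solve it on block graphs in time $O(|E|^4)$; their analysis also gives $O(n^4)$. They leave open whether sequences of polynomial length exist.
- Ismaili Alaoui [12] reports a linear-time algorithm of Zucker and Ben-Abu [16] for Ptolemaic graphs. These are the chordal distance-hereditary graphs, and they include block graphs. We know [16] only through this report, and we claim no faster decision algorithm on that subclass.

An algorithm for cactus graphs was published in [11], but its authors later found it incorrect. That case is listed as open in [12].

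### New results

Let $G$ be connected. The *frontier* $\partial A$ of $A\subseteq V(G)$ consists of the vertices of $A$ with a neighbour in $\bar A=V(G)\setminus A$. A nonempty proper subset $A$ is a *side* if every vertex of $\partial A$ is adjacent to every vertex of $\partial\bar A$. A connected graph on at least four vertices is *prime* if its only sides are single vertices and their complements.

The largest order of a prime induced subgraph is the *split-width*. It is bounded whenever modular-width is bounded. The *distance-hereditary* graphs are those with no prime induced subgraph [9].

**Theorem A.** There is a computable function $f$ such that the following hold for every $w\ge3$.

1. If every prime induced subgraph of $G$ has at most $w$ vertices, Token Sliding is decidable in time $f(w)n^2$.
2. If every prime induced subgraph of $G$ has at most $w$ vertices or is a cycle, Token Sliding is decidable in time $f(w)n^{O(1)}$.

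Part 1 covers all the classes in the list above. Prime graphs are 2-connected, so part 2 covers every graph in which each block is distance-hereditary, a cycle, or of order at most $w$. In particular, it covers all cacti.

Let $L(I)$ be the set of vertices occupied in at least one set reachable from $I$.

**Theorem B.** In a distance-hereditary graph, $J$ is reachable from $I$ if and only if $L(I)=L(J)$ and the two sets have equally many tokens in each component of $G[L(I)]$. In that case a sequence of $O(n^3)$ slides can be found in polynomial time.

**Theorem C.** For every $q\ge2$ there is a yes-instance on $24q+2$ vertices that requires at least $(4q+1)(q-1)^2$ slides. Every block of its graph is an edge or a triangle.

Three ideas come from [8]. The iteration in Lemma 6 generalizes their computation of potentials. The capacities in Section 5 parallel their parameters $cap$ and $ua$. The graph in Section 6 adapts their Figures 1 and 2. In addition, the induction in Lemma 9 follows the idea in [6] of fixing one token at a time, and our garages are bounded relatives of the black holes of [2].

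We treat connected components separately, so $G$ is connected unless stated otherwise.

## 2. Garages and ladders

### Garage graphs

A *garage graph* is a graph with a bound $U(v)\in\mathbb N$ at each vertex. A *state* is a function $X:V\to\mathbb N$ with $X\le U$ such that the vertices with odd values form an independent set. We picture $\lfloor X(v)/2\rfloor$ tokens *parked* at $v$, and one more *standing* on $v$ if $X(v)$ is odd.

There are two kinds of moves, each allowed when its result is a state.

- *Park or unpark:* change one value from $2j-1$ to $2j$, or back.
- *Slide:* for an edge $uv$ with $X(u)$ odd, decrease $X(u)$ by one and increase $X(v)$ by one.

Moves are reversible. A sequence of moves is a *walk*, and the reachability classes of states are *components*. Token Sliding is the case $U\equiv1$.

### Open walks

For a side $A$, define the *height* of a state by
$$h_A(X)=2\cdot(\text{number of tokens in }A)-[\text{some token stands on }\partial A].$$
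It depends only on the restriction $X|A$, and $h_{\{v\}}(X)=X(v)$.

An *open walk* of $A$ is a sequence of states of $G[A]$ in which each step is one of the following:

- a move of $G[A]$;
- an *exit*, which removes a token that is the only one standing on $\partial A$;
- an *entry*, which is the reverse of an exit.

Each step changes the height by at most one. A step between heights $2j-1$ and $2j$ is a move of $G[A]$. A step between $2j$ and $2j+1$ is an entry or an exit. Since $A$ is a side, every walk of $G$ restricts to an open walk of $A$ once idle steps are dropped.

A *ladder* is an open walk whose height never increases.

**Lemma 1.** Let $P$ be a state of $G[A]$, and let $\lambda$ be the least height reachable from $P$ by open walks. There is a ladder from $P$ to height $\lambda$. If $\lambda$ is odd, every state reachable from $P$ by open walks has height $\lambda$.

*Proof.* Just before a step up from an odd height, exactly one token stands on $\partial A$. That token could exit instead. This proves the last assertion.

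For the first assertion, suppose $h_A(P)>\lambda$. It suffices to find an open walk from $P$ whose first change of height is downward, and then iterate. If $h_A(P)$ is odd, the preceding observation provides one.

Suppose $h_A(P)=2j$. Take an open walk to a lower height, follow the tokens individually, and erase every token that enters during the walk. Erasing tokens keeps all remaining steps legal and never raises a height. The new walk has at most $j$ tokens at all times, so it stays at height at most $2j$. It ends below $2j$. ∎

The *trace* of a sequence of numbers is obtained by suppressing consecutive repetitions. The trace of an open walk is the trace of its heights.

States of equal height are consecutive on a ladder. So by moving back and forth along a ladder we can produce any trace with steps $\pm1$ inside its range of heights. We can also start and end at any ladder states of the appropriate heights.

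### Quotients

Partition $V(G)$ into sides $A_1,\dots,A_d$. Suppose $a\in A_i$ is adjacent to $b\in A_j$, where $i\ne j$. Every vertex of $\partial A_i$ is then adjacent to $b$, and hence to all of $\partial A_j$.

The *quotient* $Q$ has vertex set $\{1,\dots,d\}$, and $ij$ is an edge when $A_i$ and $A_j$ are adjacent. We regard $Q$ as a garage graph without upper bounds, and define
$$\pi(X)=(h_{A_1}(X),\dots,h_{A_d}(X)).$$
States of the parts combine into a state of $G$ exactly when their heights form a state of $Q$. Walks of $G$ project to walks of $Q$.

**Lemma 2 (gluing).** Let $X,Y$ be states of $G$, and take a walk of $Q$ from $\pi(X)$ to $\pi(Y)$. Suppose that for each $i$ there is an open walk from $X|A_i$ to $Y|A_i$ with the same trace as the $i$th coordinate of this walk. Then $Y$ is reachable from $X$.

*Proof.* Process the moves of $Q$ in order. Each changes one or two coordinates. Advance the corresponding open walks until just before their next changes of height. These steps are moves inside parts and preserve $\pi$, so they are legal in $G$.

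A park or unpark in $Q$ now corresponds to a move inside one part. A slide in $Q$ corresponds to an exit and an entry at completely joined frontiers, which together form a slide in $G$. The result is a state because its projection is a state. At the end, perform the remaining height-preserving steps. ∎

Fix a component $\mathcal C$. For a side $A$, let $\nu_A$ and $\mu_A$ be the minimum and maximum of $h_A$ on $\mathcal C$. Let $\lambda_A$ be the least height reachable by open walks from $X|A$, where $X\in\mathcal C$. This does not depend on the choice of $X$. For a part $A_i$ we write $\lambda_i,\nu_i,\mu_i$.

A *$\mathcal C$-ladder* for $A$ is a ladder from $M|A$ to height $\lambda_A$, where $M\in\mathcal C$ and $h_A(M)=\mu_A$. By Lemma 1, one exists for every such $M$.

**Lemma 3.**

(a) If $X\in\mathcal C$, replacing $X|A$ by any state of the same height on a $\mathcal C$-ladder gives a state of $\mathcal C$.

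(b) The set $\pi(\mathcal C)$ is a component of the states of $Q$ restricted to the box $\prod_i[\lambda_i,\mu_i]$.

*Proof.* For (a), take a walk from $M$ to $X$. Keep its restriction to $\bar A$. Replace its restriction to $A$ by a walk along the ladder with the same trace, ending at the desired state. Apply Lemma 2 to the partition $(A,\bar A)$.

For (b), the set $\pi(\mathcal C)$ is connected and lies in the box. By (a), each of its vectors comes from a state of $\mathcal C$ whose parts all lie on $\mathcal C$-ladders. From that state, Lemma 2 realizes every move of $Q$ inside the box. ∎

## 3. Reduction to the quotients

A *split tree* of $G$ is a tree $T$ with leaf set $V(G)$ and no node of degree two, such that deleting any edge divides the leaves into two sides. We call these the *sides of $T$*.

Deleting an internal node $t$ of degree $d_t$ partitions $V(G)$ into $d_t$ sides. Write $Q_t$ and $\pi_t$ for the quotient and the projection. Every side of $T$ with more than one vertex is the union of all but one of the parts at some node. In this section $n\ge3$; smaller graphs are handled by exhaustive search.

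**Proposition 4.** If components $\mathcal C,\mathcal D$ satisfy $\pi_t(\mathcal C)=\pi_t(\mathcal D)$ at every internal node $t$, then $\mathcal C=\mathcal D$.

*Proof.* We show by induction on $|A|$ that each side $A$ of $T$ has a ladder that is both a $\mathcal C$-ladder and a $\mathcal D$-ladder. It suffices to find $M\in\mathcal C$ and $M'\in\mathcal D$ that maximize $h_A$ in their components and agree on $A$. For a single vertex this is immediate from the hypothesis.

Otherwise write $A=A_1\cup\dots\cup A_{d-1}$, where $A_1,\dots,A_d$ are the parts at a node $t$. The frontier of $A$ is the union of the $\partial A_i$ with $i$ adjacent to $d$. Hence $h_A$ is a function of $\pi_t$, and we can choose the maximizers with $\pi_t(M)=\pi_t(M')$. By Lemma 3(a), we can make them agree on each $A_i$ with $i<d$, using its common ladder. This completes the induction.

Finally, take any internal node, and states of $\mathcal C$ and $\mathcal D$ with the same projection there. Lemma 3(a) turns them into the same state. ∎

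It remains to compute the projections. Fix $X\in\mathcal C$. For $0\le m\le h_A(X)$, let $F_A(m)$ be the greatest height reachable from $X|A$ by an open walk that stays at height at least $m$. The function $F_A$ is non-increasing. We call $(\lambda_A,F_A)$ the *profile* of $A$.

**Lemma 5.** For any partition into sides, $\pi(\mathcal C)$ is also a component in the larger box $\prod_i[\lambda_i,F_i(\nu_i)]$.

*Proof.* Clearly $F_i(\nu_i)\ge\mu_i$. Suppose a move from $z\in\pi(\mathcal C)$ leaves $\pi(\mathcal C)$ but stays in the larger box. A move increases at most one coordinate. By Lemma 3(b), it raises the coordinate of one part $A$ from $\mu_A$ to $\mu_A+1\le F_A(\nu_A)$, and all other coordinates stay in the smaller box.

By the definition of $F_A$, there is an open walk $\omega$ from $X|A$ with heights in $[\nu_A,\mu_A]$ that ends at a state $P$ of height $\mu_A$ from which a step up is possible.

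We claim that $P$ is the restriction of a state of $\mathcal C$. The partition $(A,\bar A)$ has quotient $K_2$. The states of $K_2$ with $k$ tokens form a path:
$$(0,2k),\ (0,2k-1),\ (1,2k-2),\ (2,2k-2),\ (2,2k-3),\ \dots,\ (2k,0).\tag{1}$$
The projection of $\mathcal C$ is a subpath, along which the first coordinate runs monotonically through $[\nu_A,\mu_A]$. So some walk in this subpath, starting at the projection of $X$, has the trace of $\omega$ in its first coordinate. Put $X|\bar A$ on a $\mathcal C$-ladder by Lemma 3(a), and use this ladder to follow the second coordinate. Lemma 2 proves the claim.

We may therefore choose a $\mathcal C$-ladder for $A$ that starts at $P$. Return to the original partition. By Lemma 3(a), some state of $\mathcal C$ has projection $z$, restricts to $P$ on $A$, and has all other parts on $\mathcal C$-ladders. Lemma 2 realizes the assumed move from this state. This gives height $\mu_A+1$ in $\mathcal C$, a contradiction. ∎

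**Lemma 6.** Start with any integers $b_i$ satisfying $h_{A_i}(X)\le b_i\le F_i(\nu_i)$. Repeat the following until no $b_i$ changes.

1. Let $S$ be the component of $\pi(X)$ in $\prod_i[\lambda_i,b_i]$, and let $m_i$ be the minimum of coordinate $i$ on $S$.
2. Replace each $b_i$ by $\max(b_i,F_i(m_i))$.

At termination, $S=\pi(\mathcal C)$.

*Proof.* While $b_i\le F_i(\nu_i)$ for all $i$, Lemma 5 gives $S\subseteq\pi(\mathcal C)$. Hence $m_i\ge\nu_i$, and the update preserves these inequalities.

At termination, consider a walk from $X$ whose projection has stayed in $S$ so far. After one more move, the height of $A_i$ is still at least $\lambda_i$. If it has increased, it is at most $F_i(m_i)\le b_i$. The new projection thus lies in the box, and so in $S$. ∎

The *garage problem* takes a connected garage graph and two states $X,Y$. It asks whether $Y$ is reachable from $X$, and it asks for the minimum and maximum of each coordinate on the component of $X$. Put $\kappa=\sum_v\lceil U(v)/2\rceil$, so that all heights are at most $2\kappa$.

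Step 1 of Lemma 6 is a garage problem on $Q$. If $\lambda_i$ is odd, then $b_i=\lambda_i$ by Lemma 1. Coordinate $i$ and its neighbours are then constant, so we record their values and give them value and bound $0$. From every other coordinate $i$ and its bound, we subtract the even number $\lambda_i$.

**Proposition 7.** Given a split tree and its quotients, the garage problem on $G$ reduces to $O(d_t^2(\kappa+1))$ garage problems on each $Q_t$, with bounds at most $2\kappa+1$. The additional time is $O(n^2)$, plus $O(d_t^2)$ per call.

*Proof.* We compute the profiles of all sides of $T$ in order of size. A single vertex $v$ has $\lambda=0$ and $F\equiv U(v)$.

Let $A=A_1\cup\dots\cup A_{d-1}$ at a node $t$. Put $a=h_A(X)$ and $K=\kappa+1$, and let $0\le m\le a$. Replace $\bar A$ by one vertex $r$ adjacent to $\partial A$, with bound $2K-1-m$ and initial value $2K-1-a$. This gives a state with $K$ tokens. The partition $A_1,\dots,A_{d-1},\{r\}$ has quotient $Q_t$, and the profiles of its parts are known. Lemma 6 therefore finds the least and greatest reachable values $s_{\min},s_{\max}$ at $r$.

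Consider the path (1) with $k=K$. Its coordinates always sum to $2K-1$ or $2K$. The bound at $r$ selects a subpath that has first coordinate at least $m$ and contains $(h,2K-1-h)$ for all $m\le h\le2\kappa$. By Lemma 2, the open walks of $A$ realized in the new graph are exactly those staying at height at least $m$. Hence
$$F_A(m)=2K-1-s_{\min}.$$
For $m=0$, the least reachable number of tokens in $A$ is $j=K-\lceil s_{\max}/2\rceil$. Lemma 1 then gives $\lambda_A=\min(a,2j)$.

Treat $m=a,a-1,\dots,0$ in this order, keeping the numbers $b_i$ from one run to the next. Lemma 6 permits this, because the component and the bound at $r$ only grow. Each $b_i$ increases at most $2\kappa+1$ times. So the profile costs $O(d_t(\kappa+1))$ calls, and $d_t$ profiles are computed at $t$.

Next, apply Lemma 6 at every node of the original tree. This gives the coordinate ranges of each $\pi_t(\mathcal C)$, including the range at every vertex. Do the same for the component $\mathcal D$ of $Y$.

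By Lemma 3(b), each projection is a component in the box formed by its own coordinate ranges. Thus $\pi_t(\mathcal C)=\pi_t(\mathcal D)$ if and only if the ranges agree and $\pi_t(Y)\in\pi_t(\mathcal C)$. One more call tests the latter condition. Proposition 4 finishes the proof. ∎

## 4. Solving the quotients

### Small quotients

We use a theorem of Leroux [14]: given a Petri net, one can compute a quantifier-free Presburger formula defining the pairs of markings that are reachable from each other.

**Lemma 8.** The garage problem on a graph $Q$ with $d$ vertices can be solved with $f_0(d)$ arithmetic operations, for a computable function $f_0$.

*Proof.* For each vertex $v$, use four counters:
$$X(v)\bmod2,\qquad e_v=1-(X(v)\bmod 2),\qquad\lfloor X(v)/2\rfloor,\qquad U(v)-X(v).$$
Each move adds a fixed vector to the counters. It is legal exactly when the result is nonnegative and a fixed set of the counters $e_u$ are positive. The moves therefore form a Petri net that depends only on $Q$, and not on $U$. Since moves are reversible, Leroux's formula decides reachability.

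The statement "value $s$ is reachable at $v$" is then also Presburger definable. After quantifier elimination it is a Boolean combination of linear inequalities and congruences in $s$ and the initial counters. Let $\ell\ge 1$ be a common multiple of the moduli.

Substitute the initial counters. If a solution $s$ is farther than $\ell$ from the threshold of every inequality involving $s$, then $s\pm\ell$ are also solutions. So the extreme solutions lie among a number of candidates that depends only on $Q$. We test them all. ∎

### Cycles

Let $Q$ be a path or a cycle of length at least four, with $U\ge1$. Number the vertices consecutively. A vertex $v$ is *full* if it holds $\lceil U(v)/2\rceil$ tokens. It is a *blocker* if it is full and $U(v)$ is odd.

After we park every token that can be parked, tokens stand only on blockers. So a token can *pass* from a nonempty vertex $u$ to a non-full neighbour $v$ whenever $N(u)\cup N(v)$ contains no blocker other than $u$.

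A *lock* is a nonempty set $S$ of blockers such that every vertex of $N(S)$ is full or has two neighbours in $S$. No move changes a value on $N[S]$. Hence either all states of a component are lock-free or none is. A lock can be found, if one exists, by starting with all blockers and repeatedly discarding any that has a neighbour violating the condition.

**Lemma 9.** Any two lock-free states with the same number of tokens are reachable from each other.

*Proof.* **Shifting a blocker.** Call the positive direction *open* at a blocker $b$ if, for some $j\ge0$:

- $b,b+2,\dots,b+2j$ are blockers;
- $b+1,b+3,\dots,b+2j+1$ exist and are not full;
- $b+2j+2$ is absent or is not a blocker.

We can then *shift* $b$ by passing a token from $b+2i$ to $b+2i+1$ for $i=j,j-1,\dots,0$. Afterwards $b$ is not a blocker, and only blockers have lost tokens. The negative direction is symmetric.

If a direction is not open, the chain of blockers in that direction reaches a full neighbour, reaches an end of the path, or goes around the whole cycle. Two such chains from $b$ would form a lock. So every blocker of a lock-free state can be shifted.

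**Fetching a token.** Suppose that $v$ is empty and has a nonempty neighbour $u$. We show that $v$ can be made nonempty.

1. If exactly one neighbour of $v$ is a blocker, pass a token from it to $v$.
2. Suppose both neighbours are blockers. At one of them the direction away from $v$ is open, since otherwise the two chains form a lock. After that shift, either $v$ is nonempty or case 1 applies.
3. Suppose no neighbour of $v$ is a blocker. If the other neighbour of $u$ is a blocker, shift it. Now $v$ is nonempty, or case 1 or 2 applies, or a token can pass from $u$ to $v$.

Consequently, if there is any token, we can bring one to any chosen vertex.

**Induction on $\sum_vU(v)$.** The cases with no token or at most one vertex are trivial. We apply each of the following reductions to both states.

If some $U(v)\ge3$, arrange that a token is parked at $v$, and subtract two from the value and bound at $v$. Full vertices and blockers are unchanged, so induction applies. We may thus assume $U\le2$.

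Suppose $U(v)=2$, where $v$ is any vertex of the cycle or an end of the path. Park a token at $v$ and delete $v$. A lock of the remaining path would be a lock of $Q$, so induction applies.

Suppose an end $v$ of the path has $U(v)=1$. Bring a token to $v$. Its neighbour $u$ is empty, since otherwise $\{v\}$ is a lock. Delete $u$ and $v$. If $S$ were a lock of the remainder, then $S$ or $S\cup\{v\}$ would be a lock of $Q$. Again induction applies.

There remains a cycle with $U\equiv1$. Lock-freeness means that fewer than half its vertices are occupied. Fix one token and slide the others up behind it at spacing two. This train can advance around the cycle, front token first, so both states reach the same train. ∎

**Lemma 10.** The garage problem on a cycle of length $d$ is solvable in time polynomial in $d+\kappa$.

*Proof.* Triangles are covered by Lemma 8. Paths have split trees of maximum degree three, so Proposition 7 and Lemma 8 solve the problem on paths.

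Suppose some $U(v)=0$, or $X$ has a lock $S$. Then the values on $\{v\}$, respectively $N[S]$, never change. Check that $Y$ agrees with $X$ there, and delete these vertices. What remains is a union of paths whose deleted neighbours have even values, so the paths can be solved independently.

Otherwise, by Lemma 9, the component of $X$ consists of all lock-free states with the same number of tokens. This decides reachability.

To find the ranges, encode a state as a word that records, for each vertex, the parity of its value and whether the value equals its bound. Being a lock-free state is a monadic second-order property of this word, so one fixed finite automaton recognizes it. Dynamic programming over the position, the automaton state and the token count then decides whether a given value occurs at a given vertex. ∎

### Proof of Theorem A

Every connected graph has a split tree whose quotients are prime graphs, complete graphs or stars [5]. It can be computed in linear time [4]. Complete and star nodes can be refined into nodes of degree three.

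Each quotient is isomorphic to an induced subgraph of $G$: choose one frontier vertex from each part. So every quotient has at most $w$ vertices or, in part 2, is a cycle.

Apply Proposition 7 with $\kappa=n$. In part 1 it makes $O(w^2n^2)$ calls, each answered by Lemma 8. In part 2, use Lemma 10 at the cycle nodes. ∎

## 5. Short sequences in distance-hereditary graphs

From now on $U\equiv1$, and states are independent sets. A *trip* slides one token along a path while all others stay fixed. We prove Theorem B using $O(n^2)$ trips, each of fewer than $n$ slides.

Fix a split tree $T$ of $G$ whose internal nodes all have degree three. For a connected induced subgraph $H$, let $T|H$ be the minimal subtree containing $V(H)$, with nodes of degree two suppressed.

If a side $A$ of $T$ meets $H$ without containing it, then $A\cap H$ is a side of $H$ with frontier $\partial A\cap H$, because $H$ is connected. So $T|H$ is a split tree of $H$. In this section, sides are always sides of these trees. A set that is a side both in $H$ and in a larger subgraph has the same subtree and frontiers in both, so the following notions agree for it.

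### Tidy sides

A side $A$ with more than one vertex is the union of two *children* $A_1,A_2$. It is a *twin* side if both children are adjacent to $\bar A$, and then $\partial A=\partial A_1\cup\partial A_2$.

Otherwise it is a *pendant* side. One child, the *front*, has frontier $\partial A$. The other child, the *back*, is adjacent only to the front.

We define capacities, and label sides *hard* or *soft*, recursively.

- A single vertex is hard and has capacity $1$.
- A twin side is hard if and only if some child is hard. A pendant side is hard if and only if its front is hard and its back is soft.
- A child is *critical* if it is hard or is a front. Put $\varepsilon=1$ if both children are critical, and $\varepsilon=0$ otherwise. Set $\operatorname{cap}(A)=\operatorname{cap}(A_1)+\operatorname{cap}(A_2)-\varepsilon$.

Capacities are positive. The *room* of $A$ in a state $X$ is $g(A)=\operatorname{cap}(A)-|X\cap A|$, so
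$$g(A)=g(A_1)+g(A_2)-\varepsilon.\tag{2}$$
A side is *full* if its room is zero, and *tight* if it is hard and full.

A single vertex is always *tidy*. A larger side $A$ is tidy if:

- both children are tidy and $g(A)\ge0$;
- when $g(A)>0$, every critical child has positive room;
- when $A$ is pendant with a hard back, its front has positive room.

A vertex $x\in A$ is *accessible for $X$* if some path in $A$ from $\partial A$ to $x$ avoids $N[X\cap A]$.

**Lemma 11.** Let $A$ be tidy in $X$.

(a) In every state reachable from $X$, we have $g(A)\ge0$, and $\partial A$ is occupied whenever $A$ is tight.

(b) In $X$, the frontier $\partial A$ is occupied only if $A$ is tight.

(c) If $g(A)>0$, there is an accessible $x\in A$ such that $A$ is tidy in $(X\cap A)+x$.

(d) If $X$ meets $A$, there is $x\in X\cap A$, accessible for $X-x$, such that $A$ is tidy in $X-x$.

*Proof.* We use induction. Single vertices are immediate.

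(a) By induction, the children's rooms stay nonnegative. So $g(A)<0$ only when both children are critical and full. Call this situation a *jam*.

In a jam no token can enter a child. No token can leave $A$ either. In the twin case, two tokens stand on $\partial A$. In the pendant case, the back's frontier is occupied, so $\partial A$ is empty. Thus a jam persists under every move. By reversibility, no jam is reachable from $X$.

If $A$ is tight, (2) shows that a hard child adjacent to $\bar A$ is full. Its frontier is occupied by induction.

(b) If $\partial A$ is occupied, a child adjacent to $\bar A$ is tight. Tidiness forces $g(A)=0$. In the pendant case it also forces the back to be soft. Hence $A$ is tight.

For (c) and (d), first observe what happens when both children are tidy and every critical child has positive room. Neither child's frontier is occupied, by (b). A front has an accessible frontier vertex, by (c). So every vertex accessible in a child is accessible in $A$.

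(c) The observation applies to $X$. If $g(A)\ge2$, the children's total room exceeds the number of critical children. We can therefore apply (c) in a child so that every critical child keeps positive room. If $g(A)=1$, use any child with positive room, choosing the back if $A$ is pendant with a hard back. In both cases the result is tidy.

(d) At most one critical child is full. Apply (d) in that child if it exists, and otherwise in any occupied child. Afterwards all critical children have positive room. So $A$ is tidy, and the observation applies to $X-x$. ∎

**Transfers.** Suppose $H$ is partitioned into two or three tidy sides, $A_i$ contains a token, and $g(A_j)>0$, where $i\ne j$. If there is a third part, suppose it is not tight. If $A_i$ and $A_j$ are nonadjacent, suppose also that the third part has positive room.

Then one trip moves a token from $A_i$ to $A_j$ and keeps all parts tidy. Choose its endpoints by (d) and (c). Once the token is removed, no frontier is occupied, by (b). The two access paths join directly or through an accessible frontier vertex of the third part. We call this trip a *transfer*.

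Call $H$ *fluid*, for a given state, if each of its vertices can be occupied by moves inside $H$. Lemma 11(a) gives the following fact.

> (∗) If a fluid graph is partitioned into tidy sides and some part is tight, then some walk moves a token between parts.

Indeed, otherwise the frontier of the tight part is always occupied, and its outside neighbours never are.

**Lemma 12.** Let $H$ be fluid. In each of the following situations, at most one transfer between $A_1$ and $A_2$ makes $A=A_1\cup A_2$ tidy.

(a) $A_1,A_2,A_3$ are the parts at a node of $T|H$, and all are tidy.

(b) $A_1,A_2$ are tidy and are the children of the side $V(H)$ in $T|(H+v)$, for a vertex $v\notin H$ adjacent to $H$.

*Proof.* First, $A$ is not jammed. In (a), a jam would keep $\partial\bar A$ or $\partial A$ empty forever. In (b), a jam would give a tight part while both parts are full, contradicting (∗).

Suppose $A$ is not tidy. Then some critical child, say $A_1$, is full. Moreover, either $g(A)>0$, or $A_1$ is the front and the back is hard. In both cases $g(A_2)=g(A)+\varepsilon>0$. A transfer from $A_1$ to $A_2$ leaves rooms $1$ and $g(A)+\varepsilon-1$, which makes $A$ tidy.

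In (b) this transfer is always available. Consider (a). If no part is tight, then $A_1$ is a front, hence adjacent to $A_2$, and the transfer is available.

Otherwise use (∗), and consider the first move between parts in such a walk. Its receiving part is not full. The uninvolved part is not tight, because it is adjacent to the sender or to the receiver.

The part $A_1$ is either tight or a front. A front is the middle vertex of a path quotient, so in both cases $A_1$ is involved in the move. Being full, it is the sender. It follows that $A_3$ is not tight. If $A_1$ and $A_2$ are nonadjacent, then $A_3$ is the receiver and has positive room. So the transfer is available. ∎

Call $H$ *prepared* if it is a single vertex, or if both sides of some edge of $T|H$ are tidy. In a fluid graph, Lemma 12(a) moves this edge across a node with at most one trip. So it can be moved to any edge with at most $|H|-2$ trips.

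### Growing fluid regions

**Lemma 13.** Suppose $X\subseteq W$, and every component of $G[W]$ is fluid and prepared. Let $v\notin W$ be adjacent to exactly the components $H_1,\dots,H_p$, where $p\ge1$.

Then $v$ can be occupied by moves in $G[W+v]$ if and only if at most one $H_i$ is tight as a side of $H_i+v$. In that case, at most $n$ trips make every component of $G[W+v]$ fluid and prepared.

*Proof.* By Lemma 12, at most $|H_i|-1$ trips inside $H_i$ make it a tidy side of $H_i+v$. If two of these sides are tight, Lemma 11(a) keeps two tokens in $N(v)$ for as long as $v$ is unused. So $v$ is never occupied.

Otherwise, if one $H_i$ is tight, move a token from it to $v$ using Lemma 11(b) and (d). If none is tight, do the same from any $H_i$; a fluid graph contains a token. Now all $H_i$ are tidy and none is tight. The graph $H'=G[H_1\cup\dots\cup H_p+v]$ is fluid.

We claim that each $H_i$ is a side of $T|H'$. Let $A$ be the smallest side that contains $H_i$ and avoids $v$. If $A\ne H_i$, both children of $A$ meet $H_i$, so an edge of $H_i$ joins them. Their frontiers are then completely joined, and so both lie in $H_i$. But some other $H_j$ meets a child, and a path in $H_j+v$ from there to $v$ meets that child's frontier. This contradiction proves the claim.

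Consequently $H'-v$ is built from the sides $H_i$ by twin unions, since each $H_i$ is adjacent to $v$. By (2), a twin union of tidy, non-tight sides is tidy and non-tight. So $H'-v$ is tidy, and $H'$ is prepared. ∎

### Connecting tidy states

**Lemma 14.** Let $H$ be fluid for a state $X$ with $k$ tokens, and let $A$ and $B=V(H)\setminus A$ be tidy. Let $P\subseteq A$ be an independent set in which $A$ is tidy, with $|P|=|X\cap A|$. Then at most $(k+6)(|A|-1)$ trips lead from $X$ to $(X\cap B)\cup P$.

*Proof.* We use induction on $|A|$. A single vertex needs no trip. Otherwise let $A_1,A_2$ be the children of $A$.

If $g(B)=0<g(A)$, first transfer a token from $B$ to $A$, and enlarge the target to $P+p$ by Lemma 11(c). At the end, one trip will return the token on $p$ to the vacated vertex of $B$. At the cost of two trips, we may thus assume that $g(B)>0$ or $g(A)=g(B)=0$.

If $g(B)>0$, at most $k$ transfers between $A_1$ and $A_2$ give them the token counts they have in $P$.

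If $g(A)=g(B)=0$, then $A$ is soft by (∗). In a tidy, full, soft side the children's rooms are determined. Both are zero if $\varepsilon=0$. If $\varepsilon=1$, the side is pendant, with room one in the front and zero in the back. So the counts already agree with those of $P$.

Now make $A_2\cup B$ tidy with at most one transfer, by Lemma 12(a). Replace the tokens in $A_1$ by $P\cap A_1$ using induction, and then undo that transfer. Undoing is possible because $A_1$ is again tidy with the same room. If the trip passed through $A_1$, we use any accessible frontier vertex of $A_1$.

Do the same for $A_2$. Apart from the two inductive calls, we have used at most $k+6$ trips. ∎

### Proof of Theorem B

The condition is clearly necessary. For sufficiency, start with $X=W=I$. The components of $G[W]$ are occupied single vertices, so they are fluid and prepared. Apply Lemma 13 for as long as possible.

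Fluidity ensures $W\subseteq L(I)$. If $W\ne L(I)$, the first move leaving $W$ in some walk provides another vertex to add. So after at most $n^2$ trips we have $W=L(I)$, with all components fluid and prepared. Do the same from $J$.

Consider a component $H$ of $G[L(I)]$ with at least two vertices, and choose $r\in H$. In both states, make $H-r$ tidy by Lemma 12(a). If just one of the states occupies $r$, then $H-r$ has positive room in that state, so transfer the token from $r$ into $H-r$. Lemma 14 now connects the two states on $H$.

The total is $O(n^2)$ trips, hence $O(n^3)$ slides. The test in Lemma 13 uses only capacities and token counts, and every trip was constructed explicitly. So the sequence can be found in polynomial time. ∎

## 6. The cubic lower bound

We prove Theorem C. The graph has two arms that must repeatedly lend each other space through a long path.

**Construction.** An *arm* consists of units $1,\dots,2q$. Unit $i$ has a triangle $x_iw_iv_i$ and a leaf $u_i$ adjacent to $v_i$. If $i$ is odd, it also has a pendant path $v_iy_iz_i$. Consecutive units are joined by the edges $v_ix_{i+1}$.

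Take two arms and a path $p_1\dots p_{4q+2}$, called the *wire*. Join $p_1$ to $x_1$ in one arm, and $p_{4q+2}$ to $x_1$ in the other. The graph has $24q+2$ vertices. Let $I$ consist of all $u_i$ and $w_i$ in both arms, together with $p_2,p_4,\dots,p_{4q}$.

**Every vertex can be occupied.** Order each unit, going away from the wire, as $x_i,w_i,v_i,u_i,\{y_i,z_i\}$, omitting the last piece for even $i$. Together with the wire, this orders all pieces from the far end of one arm to the far end of the other. Every proper initial segment is a side. Let $T$ be the corresponding caterpillar split tree, in which $y_i$ and $z_i$ are siblings.

Every wire vertex can be occupied by moves inside the wire. So, starting from $W=I$, Lemma 13 adds the whole wire.

Suppose it has also added the first $a$ units of one arm and the first $b$ units of the other, where $a\le b$ and $a<2q$. Let $H$ be the component containing the wire, viewed as a side of $H+x_{a+1}$ in the first arm. We compute its room by (2), using the token counts of $I$ and beginning at unit $b$ of the second arm. Treat the empty side as soft with room zero.

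Starting from a soft side of room $g$, a unit has the following effect. Here $\gamma=1$ for odd $i$ and $\gamma=0$ for even $i$.

| Piece added, toward the wire | Result | Piece added, away from the wire | Result |
|---|---|---|---|
| $\{y_i,z_i\}$, if present | soft, $g+\gamma$ | $x_i$ | hard, $g+1$ |
| $u_i$ | hard, $g+\gamma$ | $w_i$ | hard, $g$ |
| $v_i$ | soft, $g+\gamma$ | $v_i$ | soft, $g$ |
| $w_i$ | hard, $g+\gamma$ | $u_i$ | soft, $g-1$ |
| $x_i$ | soft, $g+\gamma$ | $\{y_i,z_i\}$, if present | soft, $g-1+\gamma$ |

Each successive pair of wire vertices keeps the side soft and adds one to its capacity. The wire has $2q+1$ pairs and $2q$ tokens, so it adds one to the room. Hence $H$ is soft, with room
$$\lceil b/2\rceil+1-\lfloor a/2\rfloor\ge1.$$

Lemma 13 therefore adds $x_{a+1}$, whose only other adjacent component is $\{w_{a+1}\}$. The merged component has the same positive room toward $v_{a+1}$, so $v_{a+1}$ can be added too. Then $y_{a+1}$ and $z_{a+1}$, if present, can be added, since each is adjacent to only one component.

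By always extending a shorter arm, we add every vertex. Let $J$ be a set reachable from $I$ that occupies $v_{2q}$ in one arm.

**Every walk from $I$ to $J$ is long.** Fix such a walk. The *deficit* of a vertex set is its initial number of tokens minus its current number. For an arm, let $D(t)$ be its greatest deficit up to time $t$.

We claim that if $v_i$ has been occupied by time $t$, then
$$D(t)\ge\lceil i/2\rceil.\tag{3}$$

Let $R_j$ be the union of units $j,j+1,\dots,2q$. When $v_i$ is first occupied, it is the only occupied vertex of unit $i$, and no token has entered $R_{i+1}$. So $R_i$ has deficit at least one.

Next, when $R_{j+1}$ first reaches a deficit $e\ge1$, a token has just moved to $v_j$. Unit $j$ then holds only this token and possibly one on $z_j$. At that moment $R_j$ has deficit at least $e$, and at least $e+1$ if $j$ is even. Descending to $j=1$ proves (3).

A unit holds at most two tokens outside $\{y_i,z_i\}$, and at most one inside. The latter requires that $v_i$ has been occupied. By (3), an arm therefore holds at most $D(t)$ more tokens at time $t$ than it did initially. The wire holds at most one extra token. So **if one arm has deficit $j\ge2$, the other arm has already had deficit $j-1$.**

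By (3) and the choice of $J$, some arm reaches deficit $q$. Hence there are times $t_1\le\dots\le t_q$ such that one arm has deficit $j$ at time $t_j$, with the two arms alternating.

Remove any wire edge. Each of the two pieces of the wire can hold at most one more token than it does initially. So by time $t_j$, the net flow across this edge, away from the arm with deficit $j$, is at least $j-1$. Between $t_{j-1}$ and $t_j$ the edge is therefore crossed at least $2j-3$ times.

Summing over $j=2,\dots,q$ gives $(q-1)^2$ crossings for each of the $4q+1$ wire edges. ∎

Theorems B and C show that the worst-case distance is $\Theta(n^3)$ both in block graphs and in distance-hereditary graphs. For the other classes in Theorem A, we prove no polynomial bound on the length of a sequence.

## References

1. H. Abbas, H. Hamieh, A. E. Mouawad, A. Slim. Independent set reconfiguration is hard at treewidth four. arXiv:2611.20205, 2026.
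2. V. Bartier, N. Bousquet, A. E. Mouawad. Galactic token sliding. arXiv:2204.05549, 2022.
3. R. Belmonte, T. Hanaka, M. Lampis, H. Ono, Y. Otachi. Independent set reconfiguration parameterized by modular-width. *Algorithmica* 82, 2020.
4. P. Charbit, F. de Montgolfier, M. Raffinot. Linear time split decomposition revisited. *SIAM J. Discrete Math.* 26, 2012.
5. W. H. Cunningham. Decomposition of directed graphs. *SIAM J. Algebraic Discrete Methods* 3, 1982.
6. E. D. Demaine, M. L. Demaine, E. Fox-Epstein, D. A. Hoang, T. Ito, H. Ono, Y. Otachi, R. Uehara, T. Yamada. Linear-time algorithm for sliding tokens on trees. *Theoret. Comput. Sci.* 600, 2015.
7. E. Fox-Epstein, D. A. Hoang, Y. Otachi, R. Uehara. Sliding token on bipartite permutation graphs. *ISAAC 2015*.
8. M. C. Francis, V. Prabhakaran. Token sliding independent set reconfiguration on block graphs. *FSTTCS 2025*; arXiv:2410.07060.
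9. P. L. Hammer, F. Maffray. Completely separable graphs. *Discrete Appl. Math.* 27, 1990.
10. R. A. Hearn, E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoret. Comput. Sci.* 343, 2005.
11. D. A. Hoang, R. Uehara. Sliding tokens on a cactus. *ISAAC 2016*. For the authors' later notice of an error, see [8, 12].
12. Z. Ismaili Alaoui. Independent set reconfiguration via Dilworth decompositions. arXiv:2607.10629, 2026.
13. M. Kamiński, P. Medvedev, M. Milanič. Complexity of independent set reconfigurability problems. *Theoret. Comput. Sci.* 439, 2012.
14. J. Leroux. Compiling Petri net mutual reachability in Presburger. arXiv:2210.09931, 2022.
15. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. System Sci.* 93, 2018.
16. Zucker, Ben-Abu. Efficient reconfiguration of multi-robot formations on Ptolemaic topologies: linear-time feasibility and exact optimization. As cited in [12].
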